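\documentclass[letterpaper, oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem{blank}[thm]{}
\newtheorem{example}[thm]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\spr}{\mathbf{TSp}}
\newcommand{\ec}{\mathbf{EC}}
\newcommand{\gr}{\mathbf{Q}}
\newcommand{\qlbar}{\overline{\mathbb{Q}}_\ell}
\newcommand{\br}[1]{\left\langle{#1}\right\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

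\title{Euler characteristic of Springer fibers via eigenlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Kim's formulas for the restriction of total Springer representations of classical types, including the action of the component group, and hence of his recursion for Euler characteristics. The terms of the formulas are the eigenlines of a single linear map. Replacing this map by a Frobenius map gives the graded formulas.
\end{abstract}

\maketitle

\renewcommand\contentsname{}
\tableofcontents

\section{Introduction}
Let $G$ be a classical group over an algebraically closed field of good characteristic, and let $N$ be a nilpotent element of its Lie algebra. The Borel subalgebras containing $N$ form the Springer fiber $\B_N$. Its cohomology carries commuting actions of the Weyl group $W$ \cite{spr, lus} and of the component group $A_N$ of the centralizer of $N$. Let $W'\subset W$ be the Weyl group of the next smaller group in the same series. Kim \cite{kim} expressed the total cohomology of $\B_N$, as a $W'\times A_N$-module, through Springer fibers of that smaller group. This gives a recursion for the Euler characteristic.

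The earlier proofs project $\B_N$ to $\PP(\ker N)$ and examine all the fibers. The proof in \cite{kim} uses the stratification of \cite{sri, sho} by pieces of quadrics and of their complements. It needs the action of $A_N$ on the cohomology above each piece, which involves five cases and the correction of a sign in \cite{sho}. The shorter argument in \cite[\S7]{kim} gives only Euler characteristics, and still uses the stratification for distinguished elements. The later paper \cite{kim2} proves a graded formula by counting points over finite fields, using Shoji's results on split elements.

In this paper we examine at most one fiber for each Jordan block. Every element of $A_N$ acts on cohomology in the same way as some $g\in G$ which rescales $N$ and has \emph{distinct eigenvalues} on $\ker N$. By the Lefschetz formula its trace is a sum over the isotropic eigenlines of $g$ in $\ker N$, and each of them removes a box or a domino from the Jordan type. This proves the restriction formulas with no stratification, monodromy computation or finite field. The graded formulas follow in Section \ref{sec:betti} from the same lemmas and a point count.

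Localization is a familiar tool in Springer theory. The cocharacter $\gamma$ below is central to \cite{dlp}. Equivariant localization is applied to the induction theorem in \cite{tre} and \cite{tri}, and Euler characteristics of fixed loci of involutions on $\B_N$ are computed in \cite{hoa}. What seems to be new here is to choose a representative of each element of $A_N$ with isolated fixed points on $\PP(\ker N)$, and to localize there.

\section{Notations and Preliminaries}
\begin{blank}
Fix an algebraically closed field $\kk$. The group $G$ is one of $GL_n$, $SO_{2n+1}$, $Sp_{2n}$ ($n\geq1$) or $SO_{2n}$ ($n\geq 2$), with natural representation $V$, Lie algebra $\g$ and flag variety $\B$. Outside type $A$ we assume $\operatorname{char}\kk\neq2$ and write $\br{\ ,\ }$ for the form on $V$. In type $A$ all lines count as isotropic. A prime marks the objects attached to the group $G'$ of rank $n-1$ in the same series. We allow $G'=GL_0,SO_1,Sp_0,SO_2$, for which $\B'$ is a point. We embed $W'$ in $W$ as the Weyl group of the stabilizer of an isotropic line.
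\end{blank}

\begin{blank}
Let $\cP$ be the variety of isotropic lines in $V$, and let $\pi:\B\to\cP$ send a Borel subalgebra to the isotropic line it stabilizes. For $x\in\cP$ put $V_x=x^\perp/x$, or $V_x=V/x$ in type $A$. Moving $x$ to a base point by an element of $G$ identifies $V_x$ with $V'$, up to the action of $G'$. If $X\in\g$ or $X\in G$ stabilizes $x$, we write $X_x$ for the induced map of $V_x$. For $N$ nilpotent, $\pi$ maps $\B_N$ to $\cP_N=\cP\cap\PP(\ker N)$, and the fiber over $x$ is $\B'_{N_x}$.
\end{blank}

\begin{blank}\label{note:springer}
We use $\qlbar$-cohomology, and $H^*$ denotes the alternating sum. Recall the Springer action as defined in \cite{lus}. Let $\tilde\g=\{(X,\mathfrak b)\in\g\times\B\mid X\in\mathfrak b\}$, with projection $\mu:\tilde\g\to\g$. Over the regular semisimple set $\mu$ is a $W$-torsor, and $R\mu_*\qlbar$ is, up to shift, the intermediate extension of its restriction to this set. So $W$ acts on $R\mu_*\qlbar$ and on its stalks $H^j(\B_N)$. Note that a morphism between such intermediate extensions is determined by its restriction to any dense open set.
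\end{blank}

\begin{blank}
For a partition $\lambda=(1^{r_1}2^{r_2}\cdots)$ we follow the notation of \cite{kim}. To get $\lambda^i$, replace one part $i$ by $i-1$. To get $\lambda^{h,i}$, replace one part $i$ by $i-2$. To get $\lambda^{v,i}$, replace two parts $i,i$ by $i-1,i-1$. Terms with coefficient zero are omitted from all formulas.
\end{blank}

\begin{blank}\label{note:model}
We use the usual normal form of a nilpotent element; see \cite[\S\S1, 3]{jan} for this paragraph and the next. Let $J_i$ have basis $e_1,\dots,e_i$, with
$$Ne_j=e_{j-1},\quad e_0=0,\qquad \br{e_j,e_k}=(-1)^j\delta_{j+k,i+1},\qquad \gamma(c)e_j=c^{\,i+1-2j}e_j\quad(c\in\Gm).$$
If $N\in\g$ has Jordan type $\lambda$, there is an orthogonal decomposition
$$V=\bigoplus_{i\geq1}M_i\otimes J_i,\qquad \dim M_i=r_i,$$
which we call a \emph{model}. Here $M_i$ has a nondegenerate form $(\ ,\ )$, and in type $A$ the forms are ignored. The cocharacter $\gamma:\Gm\to G$ satisfies $\gamma(c)N\gamma(c)^{-1}=c^2N$, so it acts on $\B_N$. On the summand $M_i\otimes e_1$ of $\ker N$ it acts by $c^{\,i-1}$.
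\end{blank}

\begin{blank}
In type $A$ the group $A_N$ is trivial. Otherwise let $I$ be the set of positive integers which are odd if $V$ is orthogonal, and even if $V$ is symplectic. The form on $M_i$ is symmetric for $i\in I$ and symplectic for $i\notin I$. Let $R$ be the product of the isometry groups of the $M_i$. Then $A_\lambda=A_N$ is the component group of $R\cap G$.

Take an elementary abelian $2$-group with basis $z_i$ ($i\in I$), and put $z_0=1$ and $\tau_i=z_iz_{i-2}$. The \emph{class} of $s=(s_i)\in R$ is the product of the $z_i$ with $\det s_i=-1$. It does not depend on the model, since $M_i\simeq(\ker N\cap\im N^{i-1})/(\ker N\cap\im N^i)$. Taking classes embeds all the $A_\lambda$ in this one group. We put $\sgn_i(z)=-1$ if $z_i$ occurs in $z$, and $\sgn_i(z)=1$ otherwise.
\end{blank}

\begin{blank}\label{note:tsp}
Write $H^j(\lambda)=H^j(\B_N)$. Let $\spr(\lambda)$ be the character of $W\times A_\lambda$ on $H^*(\lambda)$, and let $\ec(\lambda)$ be its value at the identity. For $SO_{2n}$, a partition $\lambda$ with only even parts is \emph{very even}. It labels two orbits $\lambda\pm$, exchanged by $O_{2n}-SO_{2n}$. On the left side of a formula such a partition stands for either orbit. On the right side it stands for the average over the two.
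\end{blank}

\section{Main theorem (weak form)}
\begin{thm}[{\cite[Theorem 3.1]{kim}}]\label{thm:main}
Let $\lambda=(1^{r_1}2^{r_2}\cdots)$ be the Jordan type of a nilpotent element of $\g$.
\begin{enumerate}[i)]
\item For $G=GL_n$,
$$\ec(\lambda)=\sum_i r_i\,\ec(\lambda^i).$$
\item For $G=SO_{2n+1}$, $Sp_{2n}$ or $SO_{2n}$,
$$\ec(\lambda)=\sum_{i\geq2,\ r_i\textup{ odd}}\ec(\lambda^{h,i})+\sum_{i}2\left\lfloor\frac{r_i}{2}\right\rfloor\ec(\lambda^{v,i}).$$
\end{enumerate}
\end{thm}
This is the value at the identity of the character formulas in Theorems \ref{thm:A} and \ref{thm:BCD}. Theorem \ref{thm:betti} is their graded form. A reader who wants only Theorem \ref{thm:main} needs just Lemma \ref{lem:line} and Section \ref{sec:short}.

\section{A fixed point formula}
We use the Lefschetz--Verdier formula for transversal fixed points. See \cite[\S9.6]{ks} over $\mathbb C$ and \cite[\S4]{var} over any $\kk$.

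\begin{thm}\label{thm:lef}
Let $f$ be an endomorphism of a smooth projective variety $X$, and suppose that $1$ is not an eigenvalue of $df$ at any fixed point. Let $\cK\in D^b_c(X,\qlbar)$ and $u:f^*\cK\to\cK$. Then
$$\tr(u,H^*(X,\cK))=\sum_{f(x)=x}\tr(u_x,\cK_x).$$
\end{thm}

We need it only when $X$ is a projective space and $f$ is a diagonal matrix or a Frobenius map. In the second case it is Grothendieck's trace formula. In the first case, over $\mathbb C$, the matrices below can be taken of finite order, and Hopf's trace formula is enough.

\begin{prop}\label{prop:fix}
Let $N\in\g$ be nilpotent, and let $\sigma$ be one of the following.
\begin{enumerate}[(a)]
\item An element $g\in G$ with $gNg^{-1}\in\kk^\times N$ which has distinct eigenvalues on $\ker N$.
\item The Frobenius map of an $\F_q$-structure on $V$, its form and $N$, for which $G$ is split.
\end{enumerate}
Then for all $w\in W'$,
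$$\tr(w\sigma,H^*(\B_N))=\sum_{x\in\cP_N,\ \sigma x=x}\tr(w\sigma,H^*(\B'_{N_x})).$$
\end{prop}
\begin{proof}
We first recall why $W'$ acts fiberwise, as in \cite{hs, bm}. Factor $\mu$ as
$$\tilde\g\xrightarrow{\ \eta\ }\hat\g=\{(X,x)\in\g\times\cP\mid Xx\subset x\}\xrightarrow{\ \xi\ }\g,$$
and put $\cK=R\eta_*\qlbar$. Locally on $\cP$, the map $\eta$ is the pullback of $\mu'$ along the smooth map $(X,x)\mapsto X_x$. So $\cK$ is an intermediate extension from an open set over which $\eta$ is a $W'$-torsor. Thus $W'$ acts on $\cK$, and on the stalk at $(N,x)$ it acts by the Springer action for $\B'_{N_x}$.

Let $\sigma$ act on the three spaces above. In case (a), with $gNg^{-1}=cN$, we let it act on the coordinate $X$ by $c^{-1}gXg^{-1}$, so that it fixes $N$. The natural map $u:\sigma^*\cK\to\cK$ commutes with $W'$, and the action of $W'$ on $R\xi_*\cK=R\mu_*\qlbar$ is the restriction of that of $W$. Indeed, both statements are clear over the regular semisimple set, which suffices by \ref{note:springer}.

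Now restrict $\cK$ to $\xi^{-1}(N)=\cP_N$, extend it by zero to $\PP(\ker N)$, and apply Theorem \ref{thm:lef} to $wu$. In case (a) the eigenvalues of $d\sigma$ are ratios of distinct eigenvalues of $g$. In case (b) they are zero.
\end{proof}

\section{Type $A$}
\begin{thm}[{\cite[Theorem 4.1]{kim}}]\label{thm:A}
For $G=GL_n$ we have $\Res^W_{W'}\spr(\lambda)=\sum_i r_i\,\spr(\lambda^i)$.
\end{thm}
\begin{proof}
Let $g$ act on the Jordan blocks of $N$ by distinct scalars. Its eigenlines in $\ker N$ are the kernels of the blocks, and the quotient by the kernel of a block of size $i$ has type $\lambda^i$. As $g$ lies in a torus which fixes $N$ and these lines, it acts trivially on all the cohomology groups in Proposition \ref{prop:fix}.
\end{proof}

\section{Type $B$, $C$ and $D$}
Let $G$ be orthogonal or symplectic, and fix a model for $N$. The following computation is classical; compare \cite{sri, sho, lee}.

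\begin{lem}\label{lem:line}
Let $0\neq m\in M_i$, and let $x$ be the line spanned by $m\otimes e_1$.
\begin{enumerate}[(a)]
\item Suppose $(m,m)=0$, and choose an isotropic $m^*\in M_i$ with $(m,m^*)=1$. Then $x$ is isotropic and $N_x$ has type $\lambda^{v,i}$. A model for it is obtained by moving the plane spanned by $m,m^*$ from $M_i$ to $M_{i-1}$, where it is again hyperbolic.
\item Suppose $(m,m)\neq0$. Then $x$ is isotropic exactly when $i\geq2$, and in that case $N_x$ has type $\lambda^{h,i}$. A model for it is obtained by moving $\kk m$ from $M_i$ to $M_{i-2}$ and changing the sign of $(m,m)$.
\item Suppose $G=SO_{2n}$ and $\lambda^{v,i}$ is very even. Then $r_i=2$, the group $A_\lambda$ is trivial, and the two isotropic lines of $M_i$ give the two orbits $\lambda^{v,i}\pm$.
\end{enumerate}
In \textup{(a)} and \textup{(b)}, anything moved to $M_0$ is discarded. The new model is compatible with any $s\in R$ having $m$, and in \textup{(a)} also $m^*$, as eigenvectors. It is defined over any subfield over which the data are defined.
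\end{lem}
\begin{proof}
Passing to $x^\perp/x$ changes only the orthogonal summand $(\kk m+\kk m^*)\otimes J_i$ in (a), or $m\otimes J_i$ in (b). What remains of it has basis
$$\textup{(a)}\quad m\otimes e_2,\dots,m\otimes e_i,\ \ m^*\otimes e_1,\dots,m^*\otimes e_{i-1};\qquad\quad \textup{(b)}\quad m\otimes e_2,\dots,m\otimes e_{i-1}.$$
Renaming $m\otimes e_{j+1}$ as $m\otimes e_j$ gives the stated models.

In (c), the only odd parts of $\lambda$ are two copies of $i$, so $A_\lambda$ is trivial. A reflection of $M_i$ exchanges its isotropic lines and defines $\rho\in R$ with determinant $-1$ on $V$. Choose $g\in G$ with $g\rho x=x$. Then $g\rho$ acts on $V_x$ with determinant $-1$. It carries $N_x$ to $(gNg^{-1})_x$, which represents the orbit of $N_{\rho x}$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.3]{kim}}]\label{thm:BCD}
For $w\in W'$ and $z\in A_\lambda$,
$$\spr(\lambda)(w,z)=\sum_{i\geq1}v_i\,\spr(\lambda^{v,i})(w,z)+\sum_{i\geq2}\Big(h_i^+\,\spr(\lambda^{h,i})(w,z)+h_i^-\,\spr(\lambda^{h,i})(w,z\tau_i)\Big),$$
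where $v_i=r_i-h_i^+-h_i^-$ and the numbers $h_i^\pm$ are as follows.
$$\begin{array}{c|cc}
(h_i^+,h_i^-)&\sgn_i(z)=1&\sgn_i(z)=-1\\\hline
r_i\textup{ even}&(0,0)&(1,1)\\
r_i\textup{ odd}&(1,0)&(0,1)
\end{array}$$
\end{thm}
\begin{proof}
Write $M_i$ as an orthogonal sum of $v_i/2$ hyperbolic planes and $h_i^++h_i^-$ anisotropic lines. (For $i\notin I$ we are in the upper left case, so there are no such lines.) Let $s_i$ act on the two basis vectors of each hyperbolic plane by $\alpha,\alpha^{-1}$, with a separate generic $\alpha$ for each plane. Let it act by $1$ on $h_i^+$ of the anisotropic lines and by $-1$ on the other $h_i^-$. By the table, $\det s_i=\sgn_i(z)$ and $s_i$ has distinct eigenvalues. Thus $s=(s_i)$ has class $z$.

Since $\gamma(c)$ acts on $M_i\otimes e_1$ by $c^{\,i-1}$, the element
$$g=s\,\gamma(c)$$
has distinct eigenvalues on $\ker N$ for generic $c$. Its eigenlines there are spanned by the vectors $m\otimes e_1$, where $m$ is an eigenvector of some $s_i$. The connected group $\gamma(\Gm)$ acts on $\B_N$ and on the fibers over these lines, so $g$ acts on their cohomology as $s$ does. Proposition \ref{prop:fix} therefore expresses $\spr(\lambda)(w,z)$ as a sum over the isotropic eigenlines, and Lemma \ref{lem:line} gives each term.
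\begin{itemize}
\item Each of the $v_i$ isotropic eigenlines in $M_i$ gives the type $\lambda^{v,i}$. The plane which moves has determinant $1$ under $s$, so $s_x$ has class $z$.
\item For $i\geq2$, an anisotropic eigenline in $M_i$ gives the type $\lambda^{h,i}$. Moving it multiplies $\det s_i$ and $\det s_{i-2}$ by its eigenvalue. So $s_x$ has class $z$ for the $h_i^+$ lines with eigenvalue $1$, and class $z\tau_i$ for the $h_i^-$ lines with eigenvalue $-1$.
\end{itemize}
If $\lambda^{v,i}$ is very even, then $v_i=2$, and by Lemma \ref{lem:line}(c) the two lines contribute twice the average in \ref{note:tsp}. The partition $\lambda^{h,i}$ is never very even, since for $SO_{2n}$ it has the odd part $i-2$.
\end{proof}

\begin{rmk}
To compare with \cite{kim}, let $z_i$ act on $H^*(\lambda^{h,i})$ as $z_{i-2}$, and let a superscript $\tau_i$ denote invariants. Then the theorem reads
\begin{align*}
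\Res^{W\times A_\lambda}_{W'\times A_\lambda}\spr(\lambda)={}&\sum_{i\in I,\ r_i\text{ odd}}\Big(\spr(\lambda^{h,i})+(r_i-1)\spr(\lambda^{v,i})\Big)+\sum_{i\notin I}r_i\,\spr(\lambda^{v,i})\\
&+\sum_{i\in I,\ r_i\text{ even}}\Big((1-\sgn_i)\spr(\lambda^{h,i})^{\tau_i}+(r_i-1+\sgn_i)\spr(\lambda^{v,i})\Big),
\end{align*}
with $\spr(\lambda^{h,1})=0$. In the 2016 version of \cite[Theorem 5.3]{kim} the sums over odd $i$ for orthogonal groups exclude $i=1$. The term $\lambda^{v,1}$ has to be kept, as $\lambda=(1^3)$ shows, and it is present in \cite{kim2}.
\end{rmk}

\begin{example}
Let $G=Sp_4$, $\lambda=(2,2)$ and $w=1$. For $z=1$ the two eigenlines in $M_2$ are isotropic, and the trace is $2\,\ec(1,1)=4$. For $z=z_2$ they are anisotropic, and the trace is $1+1=2$. Indeed, $\B_N$ is a chain of three projective lines, and $z_2$ exchanges the outer two.
\end{example}

\section{Betti numbers}\label{sec:betti}
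To keep track of degrees, put
$$\gr(\lambda)(w,z)=\sum_j(-1)^jt^{j/2}\tr\big((w,z),H^j(\lambda)\big),\qquad [r]=\frac{t^r-1}{t-1},\qquad d_i=\sum_{j>i}r_j.$$

\begin{thm}[{\cite[Theorems 4.4, 6.1]{kim}, \cite[Theorem 4.1]{kim2}}]\label{thm:betti}
For $G=GL_n$ we have $\Res^W_{W'}\gr(\lambda)=\sum_it^{d_i}[r_i]\,\gr(\lambda^i)$. For the other groups, $w\in W'$ and $z\in A_\lambda$,
$$\gr(\lambda)(w,z)=\sum_{i\geq1}t^{d_i}v_i\,\gr(\lambda^{v,i})(w,z)+\sum_{i\geq2}t^{d_i}\Big(h_i^+\,\gr(\lambda^{h,i})(w,z)+h_i^-\,\gr(\lambda^{h,i})(w,z\tau_i)\Big).$$
Here $v_i=[r_i]-h_i^+-h_i^-$, and $h_i^\pm=0$ for $i\notin I$. For $i\in I$, with $\epsilon_i=\sgn_i(z)$,
$$2h_i^\pm=\begin{cases}t^{r_i-1}\pm\epsilon_i\,t^{(r_i-1)/2}&\textup{if $r_i$ is odd},\\ t^{r_i-1}-\epsilon_i\,t^{r_i/2-1}&\textup{if $r_i$ is even}.\end{cases}$$
\end{thm}

Using Frobenius here is the idea of \cite{sri, kim2}. In place of the theory of split elements we need only purity, which holds for all reductive groups in good characteristic \cite{spr2, spa}: if $N$ is defined over $\F_q$, the eigenvalues of Frobenius on $H^j(\B_N)$ have absolute value $q^{j/2}$.

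\begin{proof}
The modules in the statement are unchanged by extension of $\kk$ and, in characteristic zero, by reduction modulo a large prime \cite[6.1]{bbd}. So we may assume $\kk=\overline{\F}_p$. Fix a power $q_0$ of $p$, with $q_0\equiv1\pmod4$ outside type $A$.

Give each $M_i$ a basis, orthonormal or symplectic outside type $A$, and let $F$ be the $q_0$-Frobenius fixing these bases and the $e_j$. Then $G$ is split, because the Gram determinant $\pm1$ of $V$ is a square. Represent $z$ by $s_i=\operatorname{diag}(\epsilon_i,1,\dots,1)$, with $s=1$ in type $A$. For $\nu\geq1$ put $q=q_0^\nu$ and $\sigma=sF^\nu$.

For $i\in I$, the discriminant of the $\F_q$-space $M_i^\sigma$ is a square exactly when $\epsilon_i=1$. Quadratic spaces over $\F_q$ are classified by dimension and discriminant. Hence any model over $\F_q$ is isometric to the one just built from its \emph{class}, the product of the $z_i$ for which $M_i$ has nonsquare discriminant. (In type $D$ the isometry can be corrected to have determinant $1$ by a rational reflection in some $M_j$ with $j$ odd, unless the type is very even. That case is covered by Lemma \ref{lem:line}(c) as before.)

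We apply Proposition \ref{prop:fix} to $\sigma$. A rational line in $\ker N$ is spanned by $m\otimes e_1+y$, with $0\neq m\in M_i^\sigma$ and $y\in\bigoplus_{j>i}M_j^\sigma\otimes e_1$. For each line in $M_i^\sigma$ there are $q^{d_i}$ choices of $y$. We claim that they are all conjugate to $y=0$ under the rational centralizer of $N$.

Choose a rational linear map $\phi:M_i\to\bigoplus_{j>i}M_j$ with $\phi(m)\otimes e_1=y$. Define $\Phi(m'\otimes e_k)=\phi(m')\otimes e_k$ on $M_i\otimes J_i$, and $\Phi=0$ on the other summands. Then $\Phi$ commutes with $N$, and in type $A$ the element $1+\Phi$ proves the claim. Otherwise put $Y=\Phi-\Phi^*\in\g$, where $\Phi^*$ is the adjoint. The map $\Phi^*$ commutes with $N$, vanishes on $M_i\otimes J_i$ and has image in $M_i\otimes J_i$. In particular it kills $y\in\im N^i$. Thus $Y(m\otimes e_1)=y$ and $Yy=0$. Also $Y$ is nilpotent, since it raises the weights of $\gamma$. So $(1+Y/2)(1-Y/2)^{-1}\in G$ proves the claim.

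It remains to sort the $[r_i]_{t=q}$ lines in $M_i^\sigma$. In type $A$ they all give $\lambda^i$. Otherwise we use Lemma \ref{lem:line}, with discriminants in place of determinants. As $-1$ is a square, an isotropic line gives type $\lambda^{v,i}$ and class $z$. An anisotropic line with $i\geq2$ gives type $\lambda^{h,i}$, with class $z$ if $(m,m)$ is a square and $z\tau_i$ if not. For $i\in I$ and $a\in\F_q^\times$, the equation $(m,m)=a$ has $2h_i^+(q)$ solutions in $M_i^\sigma$ if $a$ is a square and $2h_i^-(q)$ if not \cite[Theorems 6.26, 6.27]{ln}. Each line of that square class contains two solutions. So the three kinds of lines number $v_i(q)$, $h_i^+(q)$ and $h_i^-(q)$.

This proves, for every $\nu\geq1$, the stated formulas with $t$ replaced by $q_0^\nu$ and each $\gr(\lambda')(w,z')$ replaced by $\tr(wz'F^\nu,H^*(\lambda'))$. Both sides are finite linear combinations of functions $\nu\mapsto\alpha^\nu$, and these functions are linearly independent. We may therefore replace $\alpha^\nu$ by $t^{j/2}$, where $|\alpha|=q_0^{j/2}$. Since $F$ commutes with $w$ and $z'$, purity shows that the result is the theorem.
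\end{proof}

\begin{rmk}
By induction the odd cohomology vanishes, so the coefficient of $t^k$ is a formula for $H^{2k}(\lambda)$. The cases treated in \cite[Theorem 6.1]{kim} have $r_i\leq3$ for all $i\geq2$ in $I$. For $r_i=1,2,3$ the pair $(v_i,2h_i^\pm)$ is $(0,1\pm\epsilon_i)$, $(1+\epsilon_i,t-\epsilon_i)$ and $(1+t,t^2\pm\epsilon_it)$, which gives the formulas there.
\end{rmk}

\section{Short proof of the weak form}\label{sec:short}
For Theorem \ref{thm:main} alone no sheaves are needed. We use only the equality $\chi(X)=\chi(X^T)$ for a torus $T$ acting on a projective variety $X$ \cite{bb}.

Let $T$ be generated by $\gamma(\Gm)$ and a maximal torus of $R$, or of $\prod_iGL(M_i)$ in type $A$. Its weights on $\ker N$ are distinct, so $\cP_N^T$ is finite and
$$\chi(\B_N)=\chi(\B_N^T)=\sum_{x\in\cP_N^T}\chi\big((\B'_{N_x})^T\big)=\sum_{x\in\cP_N^T}\chi(\B'_{N_x}).$$
In type $A$, the $r_i$ weight lines of $M_i$ each give $\lambda^i$. In the other types $M_i$ has $2\lfloor r_i/2\rfloor$ isotropic weight lines, and one anisotropic weight line if $r_i$ is odd. By Lemma \ref{lem:line} the former give $\lambda^{v,i}$, and the latter gives $\lambda^{h,i}$ when $i\geq2$. This is Theorem \ref{thm:main}. \qed

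\end{document}
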